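\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=34mm]{geometry}
\renewcommand{\baselinestretch}{1.15}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the Erd\H{o}s-P\'osa theorem for long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that a graph without $k$ vertex-disjoint cycles of length at least $\ell$ has a set of $O(k\ell+k\log k)$ vertices meeting all such cycles. This implies the $O(\ell\cdot k\log k)$ bound of Fiorini and Herinckx, and matches the optimal order of magnitude obtained by Mousset, Noever, \v{S}kori\'c and Weissenberger. The proof colours the edges so that a cycle is short exactly when it is monochromatic, and makes no further use of lengths.
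\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal H$ be a class of graphs. In a graph $G$, a \emph{packing} is a set of vertex-disjoint subgraphs belonging to $\mathcal H$, and a \emph{transversal} is a set of vertices meeting every subgraph that belongs to $\mathcal H$. The class has the \emph{Erd\H{o}s-P\'osa property} if graphs with no packing of size $k$ have transversals of size bounded by a function of $k$. Erd\H{o}s and P\'osa~\cite{EP} established this for cycles, with the optimal bound $O(k\log k)$.

We prove the following theorem for cycles of length at least $\ell$. Logarithms are in base~$2$.

\begin{theorem}\label{thm:main}
For integers $k\geqslant 2$ and $\ell\geqslant 3$, let
\[
f(k,\ell):=2\ell(k-1)+48k\lceil\log 8k\rceil .
\]
Then every graph $G$ contains
\begin{itemize}
\item $k$ vertex-disjoint cycles of length at least $\ell$, or
\item a set of at most $f(k,\ell)$ vertices that meets every cycle of length at least $\ell$.
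\end{itemize}
\end{theorem}

The restrictions on $k$ and $\ell$ lose nothing: for $k=1$ the empty set serves as a transversal, and the case $\ell<3$ is the same as $\ell=3$.

Since $f(k,\ell)=O(\ell\cdot k\log k)$, Theorem~\ref{thm:main} implies the main result of Fiorini and Herinckx~\cite{FH}, which improved the $O(\ell\cdot k^2)$ bound of Birmel\'e, Bondy and Reed~\cite{BBR}. The proof in~\cite{FH} needs the case $k=2$ from~\cite{BBR}, which is the hardest part of that paper. Bruhn, Joos and Schaudt~\cite{BJS} avoid this dependence in their extension to cycles through prescribed vertices, by a case analysis that repeatedly reroutes a subgraph with pendant cycles. The optimal order $O(k\ell+k\log k)$ is due to Mousset, Noever, \v{S}kori\'c and Weissenberger~\cite{MNSW}, whose proof builds a cut step by step from shortest cycles and Menger's theorem. Their bound has a larger coefficient of $k\ell$ than ours and a smaller coefficient of $k\log k$. Our contribution is the proof, which reaches the optimal order with none of these ingredients. The only outside fact it uses is that any two edges of a $2$-connected graph lie on a common cycle.

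Several ideas are borrowed. Like the proofs in~\cite{FH,BJS,MNSW}, ours follows Simonovits~\cite{Sim} in considering a maximal subgraph of small degree, called a frame. Discarding the cycles of intermediate length and forbidding short cycles in the frame both come from~\cite{FH}. Projecting a cycle onto the frame, and cutting each subdivided edge of the frame only once, come from~\cite{MNSW}. Bruhn, Heinlein and Joos~\cite{BHJ} use frames of degree larger than~$3$, and merge overlapping short cycles when there is no cycle of intermediate length. What we add is an edge-colouring that records which cycles are short. The transversal can then be read off from the places where the frame changes colour.

For context, the graphs containing a fixed planar graph as a minor also have the Erd\H{o}s-P\'osa property~\cite{RS}, with a bound $O(k\log k)$ whose constant depends on that graph~\cite{CHJR}. For long cycles, there are versions of the theorem in which the cycles are edge-disjoint~\cite{BHJ,CJU} or far apart~\cite{far}.

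Section~\ref{sec:prelim} contains two lemmas, and Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from them.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, while multigraphs may have loops and parallel edges. \emph{Disjoint} means vertex-disjoint. For $k\geqslant 1$, put
\[
s_k:=8k\lceil \log 8k\rceil .
\]
The first lemma is a variant of the classical lemma on cubic multigraphs~\cite{EP,Sim} that is quoted in~\cite{FH,BJS,MNSW}. We include the standard argument.

\begin{lemma}\label{lem:pack}
A multigraph $M$ with maximum degree at most $4$ and at least $|V(M)|+s_k$ edges contains $k$ disjoint cycles.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. Take a counterexample with $k$ minimum and, subject to this, with $|V(M)|+|E(M)|$ minimum. Then $|E(M)|=|V(M)|+s_k$, or we could delete an edge. Every vertex without a loop has degree at least $3$, or we could delete or suppress it.

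Let $t:=\lceil\log 8k\rceil$, and suppose that $M$ has no cycle of length at most $4t$. Then $M$ has no loop, so $3|V(M)|\leqslant 2|E(M)|$, and hence $|V(M)|\leqslant 2s_k=8k\cdot 2t\leqslant 4^t$. But at least $3\cdot 2^{2t-1}>4^t$ paths of length $2t$ start at any given vertex, and they end at distinct vertices. This is a contradiction.

So $M$ has a cycle $C$ of length at most $4t$. Deleting its $|C|$ vertices removes at most $3|C|$ edges. In what remains, the number of edges exceeds the number of vertices by at least $s_k-8t\geqslant s_{k-1}$. By minimality we find $k-1$ disjoint cycles there, and $C$ is a $k$th.
\end{proof}

Fix $\ell\geqslant 3$. A cycle is \emph{short} if it has fewer than $\ell$ edges, and \emph{long} if not. In an edge-coloured graph, a path or cycle is \emph{monochromatic} if all its edges have the same colour.

\begin{lemma}\label{lem:colour}
If every long cycle of a graph has length at least $2\ell$, then its edges can be coloured so that a cycle is short if and only if it is monochromatic.
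\end{lemma}

\begin{proof}
Call two edges equivalent if they are equal or lie on a common short cycle. This relation is transitive. Indeed, the union of two short cycles sharing an edge is $2$-connected, so any two of its edges lie on a common cycle in it. That cycle has fewer than $2\ell$ edges and is therefore short. Give each equivalence class its own colour. Then short cycles are monochromatic.

Suppose that some long cycle is monochromatic, and let $C$ be a shortest such cycle, say red. Write $d_C$ for the distance along $C$, and pick vertices $x,y$ with $d_C(x,y)=\ell$. An edge of $C$ at $x$ and an edge of $C$ at $y$ lie on a common short cycle, so there is a red $x$--$y$ path of length less than $\ell$. Cut this path at its vertices on $C$. By the triangle inequality, one of the resulting subpaths $R$, with ends $a$ and $b$, has length less than $d_C(a,b)$. Then $R$ and a longest $a$--$b$ arc of $C$ form a red cycle that is long and shorter than $C$, a contradiction.
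\end{proof}

The second paragraph of this proof is the shortcut argument that Cames van Batenburg, Joret and Ulmer~\cite{CJU} apply to graphs of small diameter.

\section{The proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $G$ does not contain $k$ disjoint long cycles. Take a maximal collection of disjoint long cycles of length less than $2\ell$, and delete their at most $(2\ell-1)(k-1)$ vertices. Colour the remaining graph $G'$ as in Lemma~\ref{lem:colour}. It suffices to find at most $6s_k+k-1$ vertices that meet all long cycles of $G'$.

A \emph{frame} is a subgraph of $G'$, possibly empty, that has all degrees in $\{2,3,4\}$ and has no monochromatic cycle. Let $H$ be an inclusion-wise maximal frame, and let $U$ be the set of its vertices of degree $3$ or $4$. A \emph{switch} is a vertex of $H-U$ whose two edges in $H$ have different colours. Let $X$ consist of
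\begin{itemize}
\item the vertices of $U$, and
\item one switch from each component of $H-U$ that contains a switch.
\end{itemize}

We first bound the size of $X$. All cycles of $H$ are long, so Lemma~\ref{lem:pack} gives
\[
|U|\leqslant 2\big(|E(H)|-|V(H)|\big)<2s_k .
\]
At most $k-1$ components of $H-U$ are cycles. The others are paths, each joined to $U$ by two edges of $H$, so there are at most $2|U|$ of them. Thus $|X|\leqslant 3|U|+k-1\leqslant 6s_k+k-1$.

Now let $C$ be a long cycle of $G'$ that avoids $U$. We show that $C$ contains a switch of $X$.

If $C$ had at most one vertex in $H$, then $H\cup C$ would be a larger frame. So the vertices of $H$ cut $C$ into two or more paths, which we call \emph{pieces}. We claim that each piece $P$ is monochromatic, and that its ends are joined by a path of the same colour in $H$. This is clear if $P$ is an edge of $H$. Otherwise $H\cup P$ is larger than $H$ and has all degrees in $\{2,3,4\}$, so it contains a monochromatic cycle. This cycle consists of $P$ and a path of $H$, which proves the claim.

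Since $C$ is not monochromatic, it splits into maximal monochromatic paths $Q_1,\dots,Q_r$, in cyclic order, with $r\geqslant 2$. By the claim, each $Q_i$ is a union of pieces, and its two ends are joined in $H$ by a walk, hence by a path $Q_i'$, of the colour of $Q_i$. The paths $Q_1',\dots,Q_r'$ form a closed walk $W$ in $H$. Read cyclically, it has two properties:
\begin{enumerate}[(i)]
\item $W$ changes colour only at vertices of $C$, namely where one $Q_i'$ ends and the next begins;
\item $W$ never uses an edge twice in a row, because each $Q'_i$ is a path and consecutive ones have different colours.
\end{enumerate}

Let $v$ be a vertex at which $W$ changes colour. By (i), $v\notin U$, so $v$ is a switch. Its component $K$ of $H-U$ therefore contains a switch $x\in X$. By (ii), whenever $W$ visits a vertex of degree $2$ in $H$, it arrives by one edge and leaves by the other. Hence $W$ visits every vertex of $K$, and it changes colour at $x$. By (i), $x$ lies on $C$.
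\end{proof}

The argument with the frame works for an arbitrary edge-colouring: a graph contains $k$ disjoint non-monochromatic cycles, or $6s_k+k-1$ vertices meeting all such cycles. For example, given a vertex set $S$, assign a private colour to each edge incident with $S$ and one further colour to all other edges. The non-monochromatic cycles are then the cycles meeting $S$, and we recover the $O(k\log k)$ bound of Pontecorvi and Wollan~\cite{PW} for these cycles.

\end{document}
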